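\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hL}{\widehat{L}}
\DeclareMathOperator{\FDR}{FDR}
\DeclareMathOperator{\FDP}{FDP}
\DeclareMathOperator{\lfdr}{lfdr}
\DeclareMathOperator{\per}{per}

\title{Nearly Uniformly Most Powerful False Discovery Rate Control\\ by Tilted Maximum Likelihood}
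\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive multiple testing procedures gain power by learning from the data how many null hypotheses are true and what the alternatives look like. Their control of the False Discovery Rate (FDR) is often only asymptotic, and their optimality is usually proved against a restricted family of competitors, or under an identifiability assumption.

We show that, for independent tests, a single procedure is both valid and nearly most powerful. It is a convex program built on a tilted nonparametric likelihood, and it controls the FDR for every number $m$ of tests and every fixed configuration of parameters. With high probability, its bound on the number of false rejections exceeds by at most one any other bound valid at confidence $1-e^{-u}$, even a bound designed with knowledge of the true parameters. Here $u$ is of order $k\log m$ for a model of approximate rank $k$. This is polylogarithmic in $m$ for exponential families, and it cannot be reduced to $o(k)$. The null hypotheses may be composite, the model need not be identifiable, and the effects need not be sparse, dense or separated from the null. As a consequence, given a factor of order $u$ more hypotheses, the procedure nearly reproduces the rejection rate of any FDR controlling procedure. The results are applied to Gaussian, Laplace and Student models, where oracle power is attained although kernel plug-in procedures are inconsistent or slow.
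\end{abstract}

\noindent\textbf{Keywords:} Multiple testing, False Discovery Rate, empirical Bayes, compound decisions, plug-in procedures, composite null hypotheses, criticality, power, permanents.

\section{Introduction}

When thousands of hypotheses are tested together, as in genomics or brain imaging, the data carry information about the testing problem itself. The procedure of Benjamini and Hochberg (1995), or BH, controls the False Discovery Rate (FDR) without using this information. Plug-in procedures use part of it, through an estimate of the proportion $\pi_0$ of true null hypotheses. Empirical Bayes procedures go further and estimate the distribution of the effects.

Neuvial (2013) analyzed the plug-in procedures based on kernel estimators of the $p$-value density at 1. They are asymptotically more powerful than BH, but they converge slowly. In the two-sided Gaussian model, and in the Laplace and Student models, they do not reach the power of the oracle that knows $\pi_0$. That paper asks whether other estimation strategies can do better, and what happens with composite alternatives. Behind these questions lies a more general one. Given a statistical model, how many discoveries can be made by a procedure that has to be valid for all parameter values, and can one procedure make that many whatever the true values are?

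This paper gives a non-asymptotic answer for independent tests. From the nonparametric likelihood we construct a bound $B$ on the number of false rejections in any data-dependent set. The bound is valid for all fixed parameters. Moreover, whatever another sufficiently reliable method can certify about a set of hypotheses, $B$ certifies as well, up to one false rejection. The other method is arbitrary, and may have been tuned to the true parameters. Rejecting as many hypotheses as $B$ allows gives an FDR controlling procedure that competes with all kernels, bandwidths and rejection regions at once. The price of this universality is a gap between two confidence levels, whose size we determine up to a factor $\log m$.

\section{Background and notation}\label{sec:background}

\subsection{Settings}

\paragraph{Testing one hypothesis.}
An observation $X\in\cX$ has density $f_{\vt,\tau}$ with respect to a $\sigma$-finite measure. The parameter $\vt$ belongs to a set $\Theta$, partitioned into a null set $\Theta_0$ and an alternative set $\Theta_1$. Two values in the same part are said to have the same type. The parameter $\tau\in\cT$ is a nuisance shared by all the tests. It may be ignored on a first reading, and we drop it when $\cT$ is a single point. We assume that $\sup_{\vt,\tau}f_{\vt,\tau}(x)<\infty$ for each $x$. We also assume that the suprema below are measurable, as they are for separable parameter sets and densities continuous in the parameters.

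\paragraph{Multiple testing setting.}
We observe $X_1,\dots,X_m$, and we set $H_i=0$ if the $i$th null hypothesis is true and $H_i=1$ otherwise. In the \emph{conditional setting}, $\theta\in\Theta^m$ and $\tau$ are fixed, and the observations are independent with densities $f_{\theta_i,\tau}$. We list the tests in uniformly random order. The statistician can always do this, and it changes nothing for a procedure that commutes with permutations. The resulting law of $(X,H)$ is denoted by $P_{\theta,\tau}$, and its density by $p_{\theta,\tau}(x,h)$.

In the \emph{unconditional setting}, the $\theta_i$ are drawn independently from a distribution $G$, and the law of $(X,H)$ is denoted by $Q_{G,\tau}$. Its density is
\[
q_{G,\tau}(x,h)=\prod_{i=1}^m f^{h_i}_{G,\tau}(x_i),\qquad\text{where } f^a_{G,\tau}=\int_{\Theta_a}f_{\vt,\tau}\,G(d\vt),\quad a\in\{0,1\}.
\]
We write $f_{G,\tau}=f^0_{G,\tau}+f^1_{G,\tau}$, and $\lfdr_{G,\tau}=f^0_{G,\tau}/f_{G,\tau}$ for the local false discovery rate (Efron et al., 2001). The set of finitely supported distributions on $\Theta$ is denoted by $\cG$. As $Q_{G,\tau}$ is a mixture of the laws $P_{\theta,\tau}$, a probability bound that holds for all $\theta$ also holds under every $Q_{G,\tau}$.

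\subsection{Error rates, bounds and power}

For $w\in\R_+^m$, let $|w|=\sum_iw_i$ and $V(w)=\sum_iw_i(1-H_i)$. We identify a set $R\subset\{1,\dots,m\}$ with its indicator vector, so that $V(R)$ is the number of false rejections. The False Discovery Proportion is $\FDP(R)=V(R)/(|R|\vee1)$, and the FDR is its expectation. A \emph{rule} is any function of $X$ and of an independent random variable $\xi$.

\begin{definition}[Competitor]\label{def:comp}
A competitor with exponent $u$ is a pair of rules, a set $R'$ and an integer $B'\ge0$, such that
\[
Q_{G,\tau}\big(V(R')>B'\big)\le e^{-u}\qquad\text{for all }G\in\cG,\ \tau\in\cT.
\]
\end{definition}

A competitor only has to be valid in the unconditional setting. It is not required to be monotone, symmetric or computable. We compare procedures through their number of rejections at a guaranteed error level. Unlike the number of true rejections, this quantity is observable even when the model is not identifiable.

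\subsection{Plug-in and empirical Bayes procedures}

Storey et al. (2004) proved finite-sample FDR control for a plug-in procedure. Like kernel estimators, their estimator of $\pi_0$ is asymptotically at least the minimum of the $p$-value density. This minimum equals $\pi_0$ only under a ``purity'' condition. In Gaussian models, Fourier methods remove this bias (Jin, 2008; Cai and Jin, 2010). Chi (2007) showed that power may vanish below a positive \emph{critical value} of the target level.

Following the program of Robbins (1951), Sun and Cai (2007) showed that thresholding the local false discovery rate is optimal for the marginal FDR, and that this oracle can be approached when it can be consistently estimated. Nie and Wu (2023) proved that the same oracle is optimal among procedures that control the FDP with high probability. These results are asymptotic and concern the unconditional setting. For fixed parameters, Rosset et al. (2022) obtain optimal procedures against a specified alternative by infinite linear programming. Weinstein (2021) identifies the best permutation invariant oracle, and raises the question of its attainability.

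Finite-sample control can be combined with learning by exploiting a symmetry of the null distribution (Barber and Cand\`es, 2015; Lei and Fithian, 2018). In this way, Ignatiadis and Roquain (2026) asymptotically match an oracle for moderated $t$-tests, under a working model and in a sparse regime. For composite null hypotheses, Liu and Lin (2026) construct an FDR estimator whose limit is smallest within a specified class. We know of no earlier procedure with finite-sample control that is shown to compete with all valid procedures, at every parameter value, in general models.

\subsection*{Organization of the paper}

Section~\ref{sec:bound} defines the bound $B$ and states its validity and optimality. Section~\ref{sec:proc} derives the FDR controlling procedure, compares it with other procedures, and shows that the gap in confidence is necessary. Section~\ref{sec:models} treats location and Student models, and Section~\ref{sec:concl} discusses limitations. All proofs are in the Appendix.

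\section{A likelihood bound on the number of false rejections}\label{sec:bound}

Our only structural assumption is that the densities are close to a space of low dimension.

\begin{definition}[Approximate rank]
Condition (Rank) holds with integers $k,N\ge1$ if there are $N$ points $\sigma\in\cT$, each with a linear space $E_\sigma$ of measurable functions of dimension at most $k$, with the following property. For each $\tau\in\cT$, one of these points $\sigma$ is such that, for every $\vt\in\Theta$,
\begin{equation}\tag{Rank}\label{rank}
e^{-1/m}f_{\vt,\tau}\le g\le f_{\vt',\sigma}\quad\text{for some $g\in E_\sigma$ and some $\vt'$ of the same type as $\vt$.}
\end{equation}
We then set $K=2k\log(m+1)+\log N+2$.
\end{definition}

If $\cT$ is a single point and $\cX$ has $k$ elements, \eqref{rank} holds with $N=1$. In Section~\ref{sec:models} we show that $K$ is polylogarithmic in $m$ for the usual continuous models. The condition does not restrict the choice of $\Theta_0$ in these finite models, or in compact exponential families.

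The conditional setting samples the parameters without replacement, so $p_{\theta,\tau}$ is a permanent. The next lemma compares it with sampling with replacement.

\begin{lemma}[Permanents of low rank]\label{lm:per}
Let $A$ be an $m\times m$ matrix with non-negative entries and rank at most $r$, where $r\ge1$. Then
\[
\frac{\per A}{m!}\le\binom{m+r-1}{r-1}\prod_{j=1}^m\Big(\frac1m\sum_{i=1}^mA_{ij}\Big).
\]
\end{lemma}

\begin{proposition}[Pointwise domination]\label{prop:dom}
Assume \eqref{rank}.
\begin{enumerate}
\item For all $\theta$ and $\tau$, there are $G\in\cG$ and $\sigma\in\cT$ such that $p_{\theta,\tau}\le e^Kq_{G,\sigma}$.
\item There is a function $\bar q(x,h)$ such that $q_{G,\tau}\le e^K\bar q$ for all $G\in\cG$ and $\tau\in\cT$, and such that
\[
\int\Psi\,\bar q\le\sup_{G\in\cG,\,\tau\in\cT}\int\Psi\,q_{G,\tau}
\]
for every measurable $\Psi(x,h)\ge0$. Here the integrals include the sum over $h$.
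\end{enumerate}
\end{proposition}

If $\cT$ is a single point and \eqref{rank} holds with $\vt'=\vt$, then $G$ in item 1 is the empirical distribution of $\theta$. A first consequence is that local false discovery rates remain calibrated after selection, although the parameters are not random.

\begin{corollary}[Selection with knowledge of the parameters]\label{cor:calib}
Let $G,\sigma$ be given by Proposition~\ref{prop:dom}(1). For any rule $R$, which may depend on $(\theta,\tau)$, and any $v>0$,
\[
P_{\theta,\tau}\Big(\Big|V(R)-\sum_{i\in R}\lfdr_{G,\sigma}(X_i)\Big|>\sqrt{|R|(K+v)/2}\Big)\le2e^{-v}.
\]
\end{corollary}

Thus an oracle that knows $\theta$ up to order gains little over ranking by $\lfdr_{G,\sigma}$, as soon as it makes many more than $K$ rejections. We now define a bound that does not require knowing $G$.

\begin{definition}[Tilted likelihood bound]\label{def:B}
Fix $\gamma\in(0,1)$, and let $\kappa=2K+\log(1/\gamma)$. For $t\in\R_+^m$, put
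\[
L_\tau(t)=\sup_{G\in\cG}\prod_{i=1}^m\Big(e^{t_i}f^0_{G,\tau}(X_i)+f^1_{G,\tau}(X_i)\Big),\qquad\hL=\sup_{\tau\in\cT}L_\tau(0).
\]
For $w\in\R_+^m$, put
\begin{equation}\label{eq:B}
B(w)=\sup_{\tau\in\cT}\ \inf_{s>0}\ s\Big\{\log L_\tau(w/s)-\log\hL+\kappa\Big\}.
\end{equation}
\end{definition}

The quantity $\hL$ is the maximized likelihood of Kiefer and Wolfowitz (1956), and it is almost surely positive and finite. The quantity $L_\tau(t)$ is the value of the same maximization, log-concave in $G$, after the null density of the $i$th test has been multiplied by $e^{t_i}$. By Jensen's inequality, $B(w)\ge\sum_iw_i\lfdr_{G,\tau}(X_i)$ for every $(G,\tau)$ whose log-likelihood is within $\kappa$ of the maximum. The function $B$ is convex and continuous, with $0\le B(w)\le|w|$ (Appendix~\ref{app:B}).

From now on we set
\begin{equation}\label{eq:u}
u=4K+\log(m+1)+2\log(1/\gamma).
\end{equation}

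\begin{theorem}[Validity and optimality of the bound]\label{thm:B}
Assume \eqref{rank}. For all $\theta\in\Theta^m$ and $\tau\in\cT$:
\begin{enumerate}
\item For every rule $w$ with values in $\R_+^m$, $\ P_{\theta,\tau}\big(V(w)>B(w)\big)\le\gamma$.
\item For every competitor $(R',B')$ with exponent $u$, $\ P_{\theta,\tau}\big(B(R')>B'+1\big)\le\gamma$.
\end{enumerate}
\end{theorem}

Item 1 applies to any one data-dependent choice of $w$, including a choice made by optimizing $B$. It is not a statement about all $w$ simultaneously. Item 2 is the main point. The competitor may be chosen after $\theta$ has been fixed, so no information about the multiset of parameters helps it to beat $B$.

\paragraph{Connection to earlier work.}
Sampling with and without replacement in compound decision problems were compared by Greenshtein and Ritov (2009), Han and Niles-Weed (2024, 2026) and Liang and Han (2025). The latter papers control the $\chi^2$ divergence through permanents of positive semidefinite matrices. Lemma~\ref{lm:per} uses the same complex Gaussian integral (see also Anari et al., 2017), but gives a pointwise bound. Related bounds are known for low \emph{non-negative} rank (Anari et al., 2021) and as quantum de Finetti reductions (Christandl et al., 2009). The proof of Proposition~\ref{prop:dom}(2) is the volume argument for universal portfolios (Cover, 1991; Blum and Kalai, 1999).

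Item 1 of Theorem~\ref{thm:B} is in the spirit of universal inference (Wasserman et al., 2020) and of the empirical Bayes confidence intervals of Ignatiadis and Wager (2022). The principle that likelihood ratios compete with any method of very high confidence goes back to Hoeffding (1965), and was used for estimation by Acharya et al. (2017). Item 2 brings this principle to the unobserved, data-dependent quantity $V(R')$, in the conditional setting.

\section{FDR control and optimality of the procedure}\label{sec:proc}

\begin{definition}[Tilted likelihood procedure]\label{def:proc}
Let $0<\gamma<\alpha<1$. Let $\hat w$ be the solution of smallest Euclidean norm of the convex program
\begin{equation}\label{eq:prog}
\text{maximize }|w|\quad\text{over }w\in[0,1]^m\quad\text{subject to }B(w)\le(\alpha-\gamma)|w|.
\end{equation}
The procedure rejects a random set $\hR$ of exactly $\lfloor|\hat w|\rfloor$ hypotheses, which contains $i$ with probability $\hat w_i\lfloor|\hat w|\rfloor/|\hat w|$. If $|\hat w|<1$, it rejects nothing.
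\end{definition}

To draw $\hR$, lay intervals with these lengths end to end from 0, and keep those that meet $U+\mathbb Z$, with $U$ uniform on $[0,1]$ (Madow, 1949). We can now state the main result.

\begin{theorem}[Near uniform optimality]\label{thm:main}
Assume \eqref{rank}. For all $\theta\in\Theta^m$ and $\tau\in\cT$, the following hold under $P_{\theta,\tau}$.
\begin{enumerate}
\item $\FDR(\hR)\le\alpha$, and $\E\big[|\hR|-V(\hR)\big]\ge(1-\alpha)\E|\hR|-\gamma m$.
\item For every competitor $(R',B')$ with exponent $u$, with probability at least $1-\gamma$,
\[
B'+1\le(\alpha-\gamma)|R'|\quad\Longrightarrow\quad|\hR|\ge|R'|.
\]
\end{enumerate}
\end{theorem}

For example, let $R'$ be any procedure with $Q_{G,\tau}(\FDP(R')>\alpha')\le e^{-u}$ for all $G$ and $\tau$, where $\alpha'<\alpha-\gamma$. Take $B'=\lfloor\alpha'|R'|\rfloor$. With probability $1-\gamma$, either $\hR$ makes at least as many rejections as $R'$, or $R'$ makes fewer than $1/(\alpha-\gamma-\alpha')$.

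The requirement of high confidence can be traded for a number of hypotheses. This gives a comparison with every FDR controlling procedure.

\begin{corollary}[Comparison with all FDR controlling procedures]\label{cor:fdr}
Assume \eqref{rank}. Let $\cP$ be a procedure for $n$ hypotheses whose FDR is at most $\alpha'$ in the unconditional setting, for all $G\in\cG$ and $\tau\in\cT$. Let $0<\eps<1/2$, and suppose that
\[
J=\lfloor m/n\rfloor\ge\frac u{2\eps^2},\qquad\alpha-\gamma\ge\frac{\alpha'+2\eps}{1-2\eps}.
\]
Let $r\ge1$ be an integer, and let $(G^*,\tau^*)$ be any parameters at which $\cP$ makes at least $r$ rejections with probability at least $1-\eps$. Then
\[
Q_{G^*,\tau^*}\big(|\hR|\ge(1-2\eps)Jr\big)\ge1-2\gamma.
\]
\end{corollary}

In words, a fraction $r/n$ of rejections that some valid procedure achieves with $n$ hypotheses is nearly achieved by $\hR$ with about $nu/\eps^2$ hypotheses. For plug-in procedures, no additional hypotheses are needed. In the next statement, $\E_{\vt,\tau}$ is the expectation for one observation.

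\begin{corollary}[Comparison with all kernel estimators]\label{cor:kernel}
Assume \eqref{rank}. Let $\varphi:\cX\to[0,1]$ be a test, and let $R_\varphi$ contain each $i$ independently with probability $\varphi(X_i)$. Let $\psi$ be a bounded function such that
\begin{equation}\label{eq:kernel}
\E_{\vt,\tau}\psi\ge\one_{\vt\in\Theta_0}\,\E_{\vt,\tau}\varphi\qquad\text{for all }\vt,\tau.
\end{equation}
Put $v=u+1$ and $a=\sup_{\vt\in\Theta_0,\tau}\E_{\vt,\tau}\varphi$. Then, with $P_{\theta,\tau}$-probability at least $1-\gamma$,
\[
B(R_\varphi)\le1+\Big(\sum_{i=1}^m\psi(X_i)+\big(\sqrt a+\|\psi\|_\infty\big)\sqrt{2mv}+v\Big)_+.
\]
\end{corollary}

If $\varphi$ rejects the $p$-values below $t$, then $\psi\equiv t$ is the estimate used by BH, and $\psi=t\one_{p>\lambda}/(1-\lambda)$ is that of Storey et al. (2004). Higher order kernels and Fourier kernels satisfy \eqref{eq:kernel} once a bound on their negative bias has been added. The procedure $\hR$ does not have to choose among them.

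The exponent $u$ is of order $k\log m$ when $N$ and $1/\gamma$ are polynomial in $m$. It cannot be much smaller, for any procedure.

\begin{proposition}[The gap in confidence is necessary]\label{prop:lower}
Let $\alpha\le1/3$ and $m\ge k$, and suppose that $n=\lfloor\alpha(k-1)/33\rfloor\ge8/\alpha$. There is a model on $k$ points with the following property. For every procedure with FDR at most $\alpha$ for all $\theta$, there are $\theta\in\Theta^m$ and a competitor $(R',B')$ with exponent $(\alpha n\log2)/4$ such that, under $P_\theta$,
\begin{enumerate}
\item $|R'|\ge n/2$ and $B'+1\le3\alpha|R'|/4$ almost surely;
\item the procedure rejects nothing with probability at least $1-2\alpha$.
\end{enumerate}
\end{proposition}

Hence, for fixed $\alpha$ and $\gamma\le\alpha/4$, no procedure satisfies Theorem~\ref{thm:main} with an exponent $o(k)$.

\section{Application to location and Student models}\label{sec:models}

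\subsection{Rank of the usual models}

To \emph{censor} an observation $Y$ outside a set is to replace all the values outside that set by a single symbol $*$. The result is again a model in the sense of Section~\ref{sec:background}. Let $\eps_i$ denote independent standard Gaussian variables.

\begin{proposition}[Approximate rank]\label{prop:rank}
Condition \eqref{rank} holds in the following models.
\begin{enumerate}
\item $Y$ has density $c(\vt)h(y)e^{\langle\vt,T(y)\rangle}$, where $T(y)\in\R^d$ and $\Theta$ is a fixed compact subset of the interior of the natural parameter set. The null set is arbitrary, and $Y$ is censored when $\|T(Y)\|>C\log m$, for a large constant $C$. Then $K=O(\log^{d+1}m)$.
\item $Y_i=\theta_i+\eps_i$, with $\Theta=\R$, and $\Theta_0=\{0\}$ or $\Theta_0=(-\infty,0]$. The observations are censored when $|Y_i|>3\sqrt{\log m}$. Then $K=O(\log^2m)$.
\item $Y_i=\tau_1+\tau_2(\theta_i+\eps_i)$, with $|\theta_i|\le\log m$, $|\tau_1|\le\log m$ and $1/2\le\tau_2\le2$. The null set is arbitrary, and the observations are censored when $|Y_i|>5\log m$. Then $K=O(\log^3m)$.
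\end{enumerate}
For large $m$, each observation is censored with probability at most $m^{-2}$, provided in item 2 that $|\theta_i|\le\sqrt{\log m}$.
\end{proposition}

\begin{remark}[Competitors that use the uncensored data]\label{rk:cens}
Replace the output of such a competitor by $(\emptyset,0)$ whenever some observation is censored. This gives a competitor in the censored model, with the same exponent. All our comparisons therefore hold against uncensored data, after adding the probability of censoring to the exceptional probability.
\end{remark}

Item 1 covers Poisson and binomial counts, and Gaussian replicates with unknown, unequal variances. It also covers pairs of $z$-scores with the null hypothesis $\vt_1\vt_2=0$, which arises in mediation and replicability analyses. Item 3 is the empirical null model of Efron (2004). Conditionally on the common factor, it also contains Gaussian noise with an unknown equi-correlation in $[0,3/4]$.

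\subsection{Consistency and criticality}

Models of large rank, such as the Laplace model, can be handled by grouping the observations into cells. In this section and the next, $\cT$ is a single point, $\gamma=1/m$ and $m>1/\alpha$. Define
\[
\rho_G(\alpha)=\sup\Big\{\int\varphi f_G:\ 0\le\varphi\le1,\ \int\varphi f_G^0<\alpha\int\varphi f_G\Big\},
\]
with $\sup\emptyset=0$. For $\operatorname{ess\,inf}\lfdr_G<\alpha<\pi_0=G(\Theta_0)$, this is the fraction of hypotheses rejected by the oracle of Sun and Cai (2007). The fraction that it correctly rejects is $(1-\alpha)\rho_G(\alpha)$. This oracle is at least as powerful as BH at level $\alpha/\pi_0$.

\begin{corollary}[Asymptotic optimality]\label{cor:asy}
Suppose that $\{f_\vt:\vt\in\Theta\}$ is totally bounded in $L^1$. There are finite partitions of $\cX$ such that the procedures $\hR_m$ computed from the grouped data have FDR at most $\alpha$ for all $m$ and $\theta$, and satisfy the following for every distribution $G$ on $\Theta$.
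\begin{enumerate}
\item Let $\alpha'<\alpha$, and let $\cP_n$ be any procedures that have FDR at most $\alpha'$ throughout the unconditional setting for all large $n$. If $Q_G(|\cP_n|\ge\rho n)\to1$, then $Q_G(|\hR_m|\ge(\rho-\eps)m)\to1$ for every $\eps>0$.
\item Suppose that $\Theta$ is a compact metric space, that $\Theta_0$ is closed, and that $\vt\mapsto f_\vt$ is continuous in $L^1$. Suppose also that mixing distributions are identifiable. Then, under $Q_G$,
\[
\liminf_{m\to\infty}\frac1m\E\big[|\hR_m|-V(\hR_m)\big]\ge(1-\alpha)\rho_G(\alpha).
\]
\end{enumerate}
\end{corollary}

By item 1, the critical value of $\hR_m$ is at most any level at which some valid procedure rejects a positive fraction of the hypotheses with probability tending to one. No identifiability is needed for this.

\paragraph{Location models.}
Gaussian and Laplace location mixtures are identifiable, since the characteristic function of the noise does not vanish. With a bounded location parameter, item 2 therefore gives oracle power for one- and two-sided tests, without the purity condition.

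\paragraph{Student model.}
Mixtures of non-central $t$ distributions are identifiable (Appendix~\ref{app:models}), so the same conclusion holds for $t$ statistics with bounded non-centrality. Their likelihood ratio is bounded, so the critical value is positive (Chi, 2007). One may instead apply the procedure to the sample mean and variance of each test, with means and log-variances in a compact set. This is again an identifiable model. If $G$ consists of one null and one non-null atom with the same variance, the likelihood ratio is unbounded. Then $\rho_G(\alpha)>0$ for all $\alpha>0$, and criticality disappears, although the procedure does not assume equal variances.

\subsection{Convergence rate in the Gaussian model}

Consider testing $\mathcal N(0,1)$ against $\mathcal N(a,1)$. Neuvial (2013) found that kernel plug-in procedures approach the oracle more slowly than $m^{-1/3}$ for one-sided tests, and do not approach it for two-sided tests. Neither limitation is due to the Gaussian model itself.

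\begin{proposition}[Nearly parametric rate]\label{prop:rate}
Consider model 2 of Proposition~\ref{prop:rank} with $\Theta_0=\{0\}$, in which $\FDR(\hR)\le\alpha$ for all $\theta\in\R^m$. Let $G$ be finitely supported, with $\alpha<\pi_0<1$. There is a constant $C$, depending on $G$ and $\alpha$, such that under $Q_G$
\[
\frac1m\E\big[|\hR|-V(\hR)\big]\ge(1-\alpha)\rho_G(\alpha)-C\,\frac{\log m}{\sqrt m},
\]
where $\rho_G$ refers to the uncensored model.
\end{proposition}

The procedure is not told that $G$ has finitely many atoms. The result does not contradict the conjecture of Neuvial (2013) on estimating the $p$-value density at 1, which concerns a non-parametric class of alternatives.

\section{Concluding remarks}\label{sec:concl}

For independent tests in models of low approximate rank, the tilted likelihood contains almost everything that can be certified about the number of false rejections. One convex program then gives finite-sample FDR control and nearly the largest possible number of rejections, at every parameter value.

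\subsection{Scope of the optimality results}

The procedure is not uniformly most powerful in the exact sense, and Proposition~\ref{prop:lower} rules out such a statement. The comparison with FDR controlling procedures costs a small increase in level and a factor of order $u/\eps^2$ in the number of hypotheses. It concerns rejections made with high probability. It thus leaves aside procedures that raise their expected power by occasionally rejecting a large, mostly false set (Nie and Wu, 2023). The penalty $\kappa$ is large, so BH should be expected to do better when only a few discoveries are possible. We do not know whether the factor $\log m$ between \eqref{eq:u} and Proposition~\ref{prop:lower} is needed.

\subsection{Extensions of the setting}

As the guarantees hold for every fixed $\theta$, they allow arbitrary dependence between the effects. Dependence in the noise is covered only through the shared parameter $\tau$, and validity relies on the model for the alternatives as well as for the null. It would be useful to extend Theorem~\ref{thm:B} to noise with many latent factors, and to find a smaller penalty for use at moderate $m$.

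\appendix

\section{Pointwise domination}

\begin{proof}[Proof of Lemma~\ref{lm:per}]
We may assume that no row or column vanishes. Both sides are homogeneous in each column, so we may also assume that every column sums to $m$. The row sums $\rho_i$ then add up to $m^2$, so $\prod_i\rho_i\le m^m$. Put $M_{ij}=A_{ij}/\sqrt{m\rho_i}$, so that $\per A\le m^m\per M$. By the Cauchy--Schwarz inequality,
\[
\Big|\sum_{i,j}M_{ij}a_ib_j\Big|\le\Big(\sum_{i,j}\frac{A_{ij}a_i^2}{\rho_i}\Big)^{1/2}\Big(\sum_{i,j}\frac{A_{ij}b_j^2}m\Big)^{1/2}=\|a\|\,\|b\|.
\]
So $M$ has operator norm at most 1 and rank at most $r$. Its singular value decomposition gives $M_{ij}=y_i^\top z_j$, with $y_i,z_j\in\R^r$, $\sum_iy_iy_i^\top\preceq I$ and $\sum_jz_jz_j^\top\preceq I$.

Let $Z$ be a standard complex Gaussian vector in $\mathbb C^r$, so that $\|Z\|^2$ has the Gamma distribution with shape $r$. Wick's formula gives
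\[
\per M=\E\Big[\prod_i(y_i^\top Z)\prod_j\overline{(z_j^\top Z)}\Big].
\]
By the arithmetic-geometric mean inequality, each of the two products has modulus at most $(\|Z\|^2/m)^{m/2}$. Therefore
\[
\per A\le\E\|Z\|^{2m}=\frac{(m+r-1)!}{(r-1)!}=m!\binom{m+r-1}{r-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
1. Let $\sigma$ be associated with $\tau$ by \eqref{rank}, and let $g_i$ and $\theta_i'$ be associated with $\theta_i$. We have
\[
p_{\theta,\tau}(x,h)=\frac1{m!}\per\big(f_{\theta_i,\tau}(x_j)\one_{\theta_i\in\Theta_{h_j}}\big)_{i,j}\le\frac e{m!}\per\big(g_i(x_j)\one_{\theta_i\in\Theta_{h_j}}\big)_{i,j}.
\]
The rows of the last matrix lie in the span of the vectors $(g(x_j)\one_{h_j=a})_j$, for $g\in E_\sigma$ and $a\in\{0,1\}$. Its rank is thus at most $2k$. Its $j$th column has average at most $f^{h_j}_{G,\sigma}(x_j)$, where $G$ is the empirical distribution of the $\theta_i'$. Lemma~\ref{lm:per} and the inequality $\binom{m+2k-1}{2k-1}\le(m+1)^{2k}$ give the claim.

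2. For each of the $N$ points $\sigma$, let
\[
\cC_\sigma=\big\{z=(z^0,z^1)\in E_\sigma^2:\ \text{for some }G\in\cG,\ \ 0\le z^a\le f^a_{G,\sigma}\text{ for }a=0,1\big\}.
\]
This set is convex. It is pointwise bounded in a space of functions of dimension at most $2k$, hence bounded. Let $\Pi_\sigma$ be the normalized Lebesgue measure on $\cC_\sigma$, within its affine hull, and define
\[
\bar q(x,h)=\frac1N\sum_\sigma\int\prod_{j=1}^mz^{h_j}(x_j)\,\Pi_\sigma(dz).
\]
Each product is bounded by some $q_{G,\sigma}$. The inequality for $\Psi$ follows by Fubini's theorem.

Now fix $G\in\cG$ and $\tau$. Integrating \eqref{rank} over $\Theta_0$ and $\Theta_1$ gives $\sigma$ and $z_*\in\cC_\sigma$ with $z_*^a\ge e^{-1/m}f^a_{G,\tau}$. The set $(mz_*+\cC_\sigma)/(m+1)$ is contained in $\cC_\sigma$, and has $\Pi_\sigma$-measure at least $(m+1)^{-2k}$. On this set,
\[
\prod_jz^{h_j}(x_j)\ge\Big(\frac m{m+1}\Big)^m\prod_jz_*^{h_j}(x_j)\ge e^{-2}q_{G,\tau}(x,h).
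\]
Hence $q_{G,\tau}\le e^2N(m+1)^{2k}\bar q=e^K\bar q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:calib}]
Under $Q_{G,\sigma}$ and given $(X,\xi)$, the variables $1-H_i$ are independent Bernoulli variables with means $\lfdr_{G,\sigma}(X_i)$. By Hoeffding's inequality, the event has probability at most $2e^{-K-v}$ under $Q_{G,\sigma}$. Proposition~\ref{prop:dom}(1) multiplies this by at most $e^K$.
\end{proof}

\section{Properties of the tilted likelihood bound}\label{app:B}

We first check that $B$ is convex and continuous. We have $L_\tau(0)\le L_\tau(w/s)\le e^{|w|/s}L_\tau(0)$. If $L_\tau(0)<e^{-\kappa}\hL$, the infimum in \eqref{eq:B} is therefore $-\infty$. For the other values of $\tau$, of which there is at least one, it lies in $[0,|w|]$.

For such a $\tau$, the function $\log L_\tau$ is a supremum of convex functions. The expression minimized in \eqref{eq:B} is thus the perspective of a convex function, and is jointly convex in $(w,s)$. It follows that $B$ is convex. It is also positively homogeneous and non-decreasing, so $|B(w)-B(w')|\le\sum_i|w_i-w_i'|$. In particular, the feasible set of \eqref{eq:prog} is compact and convex, and it contains 0.

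The next lemma says that Chernoff's bound is nearly exact for sums of Bernoulli variables.

\begin{lemma}[Reverse Chernoff bound]\label{lm:chernoff}
Let $\sum_va_vy^v$ be a product of $m$ polynomials of degree at most 1 with non-negative coefficients. For every integer $b\ge1$,
\[
\sum_{v\ge b}a_v\ge\frac1{m+1}\inf_{t\ge0}\sum_va_ve^{t(v-b)}.
\]
\end{lemma}

\begin{proof}
The sequence $(a_v)$ is log-concave without internal zeros, as a convolution of such sequences. If $a_v=0$ for all $v\ge b$, the infimum is 0. If the maximum of $(a_v)$ is reached at some $v\ge b$, take $t=0$. Otherwise $a_{b-1}\ge a_b>0$, and we take $e^t=a_{b-1}/a_b$. The log-concave sequence $a_ve^{t(v-b)}$ has equal terms at $b-1$ and $b$, so its maximum is $a_b$. Its sum is then at most $(m+1)a_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $p=p_{\theta,\tau}$, and let $p(x)$ and $\bar q(x)$ denote the sums over $h$. By Proposition~\ref{prop:dom},
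\begin{equation}\label{eq:sandwich}
e^{-K}p(x)\le\hL(x)\le e^K\bar q(x),\qquad\int\bar q\le1.
\end{equation}
Values of $x$ with $\hL(x)=0$ can be ignored. In both parts we fix $x$ and $\xi$, so that only $h$ varies.

1. Let $G$ and $\sigma$ be given by Proposition~\ref{prop:dom}(1), and let $b>B(w)$. By \eqref{eq:B}, there is $s>0$ with $e^{-b/s}L_\sigma(w/s)\le e^{-\kappa}\hL$. Therefore
\[
\sum_hp(x,h)\one_{V(w)>b}\le e^K\sum_hq_{G,\sigma}(x,h)\,e^{(V(w)-b)/s}\le e^Ke^{-b/s}L_\sigma(w/s)\le e^{2K-\kappa}\bar q(x).
\]
Let $b$ decrease to $B(w)$, and integrate over $x$ and $\xi$. The result is at most $e^{2K-\kappa}=\gamma$.

2. Put $b=B'+1$, and suppose that $B(R')>b$. By \eqref{eq:B}, there is $\tau'\in\cT$ such that
\begin{equation}\label{eq:allt}
e^{-tb}L_{\tau'}(t\one_{R'})\ge e^{-\kappa}\hL
\end{equation}
for all $t>0$, and by continuity for $t=0$. Let $\mathcal Z\subset\R_+^{2m}$ be the closure of the set of vectors $(f^a_{G,\tau'}(x_j))_{a,j}$, for $G\in\cG$. It is compact and convex. Consider
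\[
\Lambda(t,z)=\Big\{e^{-tb}\prod_{j=1}^m\big(e^{t\one_{j\in R'}}z_j^0+z_j^1\big)\Big\}^{1/m},\qquad t\ge0,\ z\in\mathcal Z.
\]
This function is continuous. It is concave in $z$, as a geometric mean of non-negative linear functions. It is convex in $t$, being log-convex or identically zero. For such a function on a product of convex sets, one of which is compact, the minimax theorem (Sion, 1958) gives $\max_z\inf_t\Lambda=\inf_t\max_z\Lambda$. By \eqref{eq:allt}, there is thus a single $z\in\mathcal Z$ with $\Lambda(t,z)^m\ge e^{-\kappa}\hL$ for all $t\ge0$.

Apply Lemma~\ref{lm:chernoff} to $a_v=\sum_{h:V(R')=v}\prod_jz_j^{h_j}$. The inequality $\prod_jz_j^{h_j}\le e^K\bar q(x,h)$ follows from Proposition~\ref{prop:dom}(2) by passing to the closure. Together with \eqref{eq:sandwich}, this gives
\[
e^K\sum_h\bar q(x,h)\one_{V(R')>B'}\ \ge\ \sum_{v\ge b}a_v\ \ge\ \frac{e^{-\kappa}\hL(x)}{m+1}\ \ge\ \frac{e^{-\kappa-K}p(x)}{m+1}.
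\]
We have shown that, for all $x$ and $\xi$,
\[
p(x)\one_{B(R')>B'+1}\le(m+1)e^{2K+\kappa}\sum_h\bar q(x,h)\one_{V(R')>B'}.
\]
By Definition~\ref{def:comp} and Proposition~\ref{prop:dom}(2), the last sum has integral at most $e^{-u}$ over $x$ and $\xi$. Finally, $(m+1)e^{2K+\kappa-u}=\gamma$.
\end{proof}

\section{Properties of the procedure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1. Given $(X,H)$, the expectation of $V(\hR)$ is $|\hR|V(\hat w)/|\hat w|$, with the convention $0/0=0$. The ratio $V(\hat w)/|\hat w|$ is at most 1. By Theorem~\ref{thm:B}(1) and \eqref{eq:prog}, it is at most $\alpha-\gamma$ with probability at least $1-\gamma$. Hence $\FDR(\hR)\le\alpha$ and $\E V(\hR)\le\alpha\E|\hR|+\gamma m$.

2. On the event $B(R')\le B'+1$, the stated condition makes $R'$ feasible in \eqref{eq:prog}. Then $|\hat w|\ge|R'|$, and $|\hR|\ge|R'|$ because $|R'|$ is an integer. Theorem~\ref{thm:B}(2) bounds the probability of the complementary event.
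\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fdr}]
Run $\cP$ independently on $J$ disjoint blocks of $n$ hypotheses. In each block with at least $r$ rejections, keep $r$ of them uniformly at random. In the other blocks, keep none. Let $R'$ be the set of hypotheses kept, and let $V_j$ be the number of true nulls kept in block $j$.

Under any $Q_{G,\tau}$ with $G\in\cG$, the variables $V_j/r\in[0,1]$ are independent. Their mean is $\E[\FDP(\cP)\one_{|\cP|\ge r}]\le\alpha'$. By Hoeffding's inequality, $R'$ and $B'=\lfloor Jr(\alpha'+\eps)\rfloor$ form a competitor with exponent $2J\eps^2\ge u$.

Under $Q_{G^*,\tau^*}$, the same inequality gives $|R'|\ge(1-2\eps)Jr$ with probability at least $1-e^{-u}\ge1-\gamma$. On this event, as $J\eps\ge1$,
\[
B'+1\le Jr(\alpha'+2\eps)\le(\alpha-\gamma)|R'|.
\]
Theorem~\ref{thm:main}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
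Under $Q_{G,\tau}$, the variable $V(R_\varphi)$ is binomial, with success probability $a'=\int\varphi f^0_{G,\tau}$. We have $a'\le a$, and $a'\le\int\psi f_{G,\tau}$ by \eqref{eq:kernel}. By the inequalities of Bernstein and Hoeffding, each of
\[
V(R_\varphi)\le ma'+\sqrt{2mav}+v,\qquad m\int\psi f_{G,\tau}\le\sum_i\psi(X_i)+\|\psi\|_\infty\sqrt{2mv}
\]
fails with probability at most $e^{-v}$. Let $B'$ be the integer part of the term $(\cdots)_+$ in the statement. As $2e^{-v}\le e^{-u}$, the pair $(R_\varphi,B')$ is a competitor with exponent $u$, and Theorem~\ref{thm:B}(2) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\cX=\{0,\dots,k-1\}$. The null distribution gives mass $1-n/m$ to 0, and mass $n/(m(k-1))$ to each other point. The alternatives are the $k$ point masses. For $x\in\cX^m$, let $\theta(x)$ be the configuration whose $i$th distribution is the point mass at $x_i$.

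Draw $x$ from the global null. The data generated by $\theta(x)$ then have the law of the global null, under which the procedure makes a rejection with probability at most $\alpha$. By Chebyshev's inequality, the number of non-zero coordinates of $x$ lies in $[n/2,3n/2]$ with probability at least $1-4/n\ge1/2$. So there is such an $x$ for which the procedure makes a rejection with $P_{\theta(x)}$-probability at most $2\alpha$.

Fix this $x$, and let $D$ be the set of its non-zero values. Put $R'=\{i:X_i\in D\}$ and $B'=\lfloor\alpha n/4\rfloor$. Under $P_{\theta(x)}$ we have $|R'|\ge n/2$, and $B'+1\le3\alpha n/8\le3\alpha|R'|/4$. Under any $Q_G$, the variable $V(R')$ is binomial with mean at most $\mu=3n^2/(2(k-1))$. With $t=\alpha n/4$, we have $e\mu/t\le6e/33<1/2$. Chernoff's bound gives $Q_G(V(R')>B')\le(e\mu/t)^t\le2^{-\alpha n/4}$.
\end{proof}

\section{Calculations in specific models}\label{app:models}

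\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Consider an exponential family with $|\langle\vt,T(y)\rangle|\le A$ for all $\vt$ and all uncensored $y$. Let $D=\lceil8A+\log(8m)\rceil$. On $[-A,A]$, the Taylor polynomial of degree $D$ of the exponential has relative error at most
\[
e^{2A}\frac{A^{D+1}}{(D+1)!}\le e^{2A}\Big(\frac{eA}{D+1}\Big)^{D+1}\le e^{2A-D-1}\le\frac1{8m}.
\]
Substitute this polynomial for the exponential in the density and divide by $1+1/(8m)$, keeping the exact value at $*$. We obtain $g_\vt$ with
\begin{equation}\label{eq:taylor}
e^{-1/(2m)}f_\vt\le g_\vt\le f_\vt.
\end{equation}
The functions $g_\vt$ lie in the span of $\one_{\{*\}}$ and of the products of $h$ with polynomials of degree at most $D$ in $T$. Its dimension is at most $(D+1)^d+1$.

1. Here $A=O(\log m)$. By compactness, $\sup_\vt\E_\vt e^{\eta\|T\|}<\infty$ for some $\eta>0$, which gives the bound on the probability of censoring.

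2. Let $b=3\sqrt{\log m}$. For $|\vt|\le2b$, \eqref{eq:taylor} holds with $A=2b^2$. For $|\vt|>2b$, take $\vt'=2b\operatorname{sign}(\vt)$, which has the same type. Then $f_\vt\le f_{\vt'}$ on $[-b,b]$, and $f_\vt(*)\le1\le e^{1/(2m)}f_{\vt'}(*)$. So $g=g_{\vt'}$ satisfies \eqref{rank}.

3. For fixed $\tau$, this is an exponential family with $T(y)=(y-\tau_1)/\tau_2$ and $A=12\log^2m$. The gradient of $\log f_{\vt,\tau}(x)$ in $\tau$ is $O(\log^2m)$, uniformly in $\vt$, $\tau$ and $x$. At $x=*$, this follows from the bound $1+|y|$ on the Gaussian hazard rate at $y$. So there is a grid of $N=O(m^2\log^5m)$ points such that each $\tau$ has a grid point $\sigma$ with $f_{\vt,\tau}\le e^{1/(2m)}f_{\vt,\sigma}$ for all $\vt$. We conclude by applying \eqref{eq:taylor} at $\sigma$.

In items 2 and 3, censoring requires $|\eps_i|>2\sqrt{\log m}$ and $|\eps_i|>\log m$, respectively.
\end{proof}

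\begin{proof}[Proof of Corollary~\ref{cor:asy}]
Given $\eta>0$, take a finite $\eta$-net of the model in $L^1$, and let $\nu$ be the average of its distributions. Approximate their densities with respect to $\nu$, within $\eta$ in $L^1(\nu)$, by functions that are constant on the cells of a finite partition. Redrawing an observation from $\nu$ within its cell is an $L^1$ contraction that fixes these functions. It therefore changes every distribution of the model by at most $4\eta$.

Letting $\eta$ tend to 0 slowly, we obtain partitions with at most $\sqrt m$ cells, for which the error of this reconstruction is at most $\eta_m\to0$. The grouped model satisfies \eqref{rank} with $u=o(m)$, and Theorem~\ref{thm:main} gives FDR control.

1. We may assume $\rho>0$. Take $\eps$ so small that $(\alpha'+3\eps)/(1-2\eps)<\alpha$. Fix a large $n$ with $Q_G(|\cP_n|\ge\rho n)\ge1-\eps/2$. Applied to reconstructed observations, $\cP_n$ is a procedure for the grouped model. Its FDR is at most $\alpha'+n\eta_m$, and it makes at least $r=\lceil\rho n\rceil$ rejections with probability at least $1-\eps/2-n\eta_m$. For large $m$, Corollary~\ref{cor:fdr} gives $|\hR_m|\ge(1-2\eps)\rho(m-n)$ with probability at least $1-2/m$. As $\eps$ is arbitrarily small, the claim follows.

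2. Let $\varphi$ and $\alpha'<\alpha$ satisfy $\int\varphi f^0_G<\alpha'\int\varphi f_G$. The functions $\vt\mapsto\E_\vt\psi$, for bounded $\psi$, are dense in $C(\Theta)$. Indeed, if a signed measure annihilates them, its positive and negative parts have the same mass and the same mixture, so they are equal.

The function $\one_{\Theta_0}(\vt)\E_\vt\varphi$ is upper semicontinuous, hence a decreasing limit of continuous functions. There is thus a bounded $\psi$ satisfying \eqref{eq:kernel} and $\int\psi f_G<\alpha'\int\varphi f_G$. Let $\cP_n$ reject $R_\varphi$ if
\[
\sum_{i=1}^n\psi(X_i)+(1+\|\psi\|_\infty)\sqrt{2n\log n}+\log n\le\alpha'|R_\varphi|,
\]
and reject nothing otherwise. By the two inequalities in the proof of Corollary~\ref{cor:kernel}, its FDR is at most $\alpha'+2/n$ for every mixing distribution. Under $Q_G$, the law of large numbers gives $|\cP_n|/n\to\int\varphi f_G$ in probability. Item 1 yields $\liminf\E|\hR_m|/m\ge\int\varphi f_G$. We take the supremum over $\varphi$ and apply Theorem~\ref{thm:main}(1).
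\end{proof}

\paragraph{Identifiability in the Student model.}
A mixture of non-central $t$ distributions with $\nu$ degrees of freedom is the law of $W/S$. Here $W$ is the corresponding Gaussian location mixture, and $\nu S^2$ is an independent $\chi^2_\nu$ variable. For real $t$,
\[
\E\big[|W/S|^{it}\one_{\pm W>0}\big]=\E\big[|W|^{it}\one_{\pm W>0}\big]\,\E S^{-it}.
\]
The last factor is a non-zero multiple of $\Gamma((\nu-it)/2)$, so it does not vanish. The law of $W/S$ thus determines that of $W$, which determines $G$. For two or more Gaussian replicates, the density of the sufficient statistic determines the Laplace transform of $c(\vt)G(d\vt)$ on an open set. It therefore determines a compactly supported $G$.

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Let $a_1,\dots,a_l$ be the non-zero atoms of $G$. Let $S$ be a sum of $l$ independent variables, the $j$th of which takes the values $0$, $\pi/a_j$ and $-\pi/a_j$ with probabilities $1/2$, $1/4$ and $1/4$. The function $\psi_0(y)=\E[e^{S^2/2}\cos(Sy)]$ is bounded, and
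\[
\E_\vt\psi_0=\E\cos(S\vt)=\prod_{j=1}^l\cos^2\Big(\frac{\pi\vt}{2a_j}\Big).
\]
This is non-negative for all $\vt$. It equals 1 at 0 and vanishes at each $a_j$.

The ratio $f_G/f_0$ is strictly convex and unbounded, so $\lfdr_G(Y)$ has a continuous law with essential infimum 0. For $0<\beta<\pi_0$, there is thus a set $D_\beta=\{\lfdr_G\le\lambda_\beta\}$ on which $\lfdr_G(Y)$ has conditional mean $\beta$. Its probability $\rho_\beta$ is $\rho_G(\beta)$, by the Neyman--Pearson lemma.

Let $\alpha/2\le\beta<\alpha$. Integrating $\lfdr_G$ over $D_\alpha\setminus D_\beta$ gives $\alpha\rho_\alpha-\beta\rho_\beta\ge\lambda_\beta(\rho_\alpha-\rho_\beta)$. Hence $(\lambda_\beta-\beta)(\rho_\alpha-\rho_\beta)\le\alpha-\beta$. Moreover,
\[
\lambda_\beta-\beta\ge(\lambda_\beta-\beta)\rho_\beta=\E\big(\lambda_\beta-\lfdr_G(Y)\big)_+\ge\E\big(\lambda_{\alpha/2}-\lfdr_G(Y)\big)_+>0.
\]
So $\rho_\alpha-\rho_\beta\le C_0(\alpha-\beta)$, for a constant $C_0$.

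Take $\varphi=\one_{D_\beta}$ and $\psi=(\E_0\varphi)\psi_0$. Then \eqref{eq:kernel} holds, and $\int\psi f_G=\beta\rho_\beta$. Put $\eta_m=m^{-1/2}\log m$, and recall that $u=O(\log^2m)$. Corollary~\ref{cor:kernel}, Remark~\ref{rk:cens} and Hoeffding's inequality give, with probability $1-O(1/m)$,
\[
B(R_\varphi)\le m(\beta\rho_\beta+C_1\eta_m),\qquad|R_\varphi|\ge m(\rho_\beta-\eta_m),
\]
where $C_1$ does not depend on $\beta$. Choose $\beta=\alpha-C_2\eta_m$. As $\rho_\beta\ge\rho_{\alpha/2}>0$, these inequalities make $R_\varphi$ feasible in \eqref{eq:prog} when $C_2$, and then $m$, are large enough. Therefore $\E|\hR|/m\ge\rho_\alpha-O(\eta_m)$, and Theorem~\ref{thm:main}(1) completes the proof.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

J. Acharya, H. Das, A. Orlitsky and A. T. Suresh (2017). A unified maximum likelihood approach for estimating symmetric properties of discrete distributions. \emph{ICML}.

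N. Anari, M. Charikar, K. Shiragur and A. Sidford (2021). The Bethe and Sinkhorn permanents of low rank matrices and implications for profile maximum likelihood. \emph{COLT}.

N. Anari, L. Gurvits, S. Oveis Gharan and A. Saberi (2017). Simply exponential approximation of the permanent of positive semidefinite matrices. \emph{FOCS}.

R. F. Barber and E. J. Cand\`es (2015). Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43.

Y. Benjamini and Y. Hochberg (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B} 57.

A. Blum and A. Kalai (1999). Universal portfolios with and without transaction costs. \emph{Mach. Learn.} 35.

T. T. Cai and J. Jin (2010). Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. \emph{Ann. Statist.} 38.

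Z. Chi (2007). On the performance of FDR control: constraints and a partial solution. \emph{Ann. Statist.} 35.

M. Christandl, R. K\"onig and R. Renner (2009). Postselection technique for quantum channels with applications to quantum cryptography. \emph{Phys. Rev. Lett.} 102.

T. M. Cover (1991). Universal portfolios. \emph{Math. Finance} 1.

B. Efron (2004). Large-scale simultaneous hypothesis testing: the choice of a null hypothesis. \emph{J. Amer. Statist. Assoc.} 99.

B. Efron, R. Tibshirani, J. D. Storey and V. Tusher (2001). Empirical Bayes analysis of a microarray experiment. \emph{J. Amer. Statist. Assoc.} 96.

E. Greenshtein and Y. Ritov (2009). Asymptotic efficiency of simple decisions for the compound decision problem. In \emph{Optimality: The Third Erich L. Lehmann Symposium}.

Y. Han and J. Niles-Weed (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.

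Y. Han and J. Niles-Weed (2026). Elementary symmetric polynomial inequalities for centered vectors and matrices. arXiv:2607.23836.

W. Hoeffding (1965). Asymptotically optimal tests for multinomial distributions. \emph{Ann. Math. Statist.} 36.

N. Ignatiadis and E. Roquain (2026). Empirical Bayes prepivoting under group invariance: false discovery rate control and moderated $t$-tests. arXiv:2609.26764.

N. Ignatiadis and S. Wager (2022). Confidence intervals for nonparametric empirical Bayes analysis. \emph{J. Amer. Statist. Assoc.} 117.

J. Jin (2008). Proportion of non-zero normal means: universal oracle equivalences and uniformly consistent estimators. \emph{J. R. Stat. Soc. B} 70.

J. Kiefer and J. Wolfowitz (1956). Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. \emph{Ann. Math. Statist.} 27.

L. Lei and W. Fithian (2018). AdaPT: an interactive procedure for multiple testing with side information. \emph{J. R. Stat. Soc. B} 80.

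Y. Liang and Y. Han (2025). Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.

Y. Liu and X. Lin (2026). A nearly minimax optimal method for testing a large number of composite null hypotheses. arXiv:2612.05211.

W. G. Madow (1949). On the theory of systematic sampling, II. \emph{Ann. Math. Statist.} 20.

P. Neuvial (2013). Asymptotic results on adaptive false discovery rate controlling procedures based on kernel estimators. \emph{J. Mach. Learn. Res.} 14. arXiv:1003.0747.

Y. Nie and Y. Wu (2023). Large-scale multiple testing: fundamental limits of false discovery rate control and compound oracle. arXiv:2302.06809.

H. Robbins (1951). Asymptotically subminimax solutions of compound statistical decision problems. \emph{Proc. Second Berkeley Symposium}.

S. Rosset, R. Heller, A. Painsky and E. Aharoni (2022). Optimal and maximin procedures for multiple testing problems. \emph{J. R. Stat. Soc. B} 84.

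M. Sion (1958). On general minimax theorems. \emph{Pacific J. Math.} 8.

J. D. Storey, J. E. Taylor and D. Siegmund (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. \emph{J. R. Stat. Soc. B} 66.

W. Sun and T. T. Cai (2007). Oracle and adaptive compound decision rules for false discovery rate control. \emph{J. Amer. Statist. Assoc.} 102.

L. Wasserman, A. Ramdas and S. Balakrishnan (2020). Universal inference. \emph{Proc. Natl. Acad. Sci.} 117.

A. Weinstein (2021). On the minimum attainable risk in permutation invariant problems. arXiv:2110.06250.

\endgroup
\end{document}
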